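\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Well-posedness of combinatorial Ricci flows with complete initial metrics on infinite triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the combinatorial Ricci flow of Chow and Luo on an arbitrary locally finite triangulation of a noncompact surface, in Euclidean and hyperbolic background geometry. We prove that every complete circle packing metric is the initial value of exactly one solution. Nothing is assumed about the vertex degrees, the conformal type, the curvature or the growth of solutions. For an incomplete initial metric, we prove that at most one solution is complete at all positive times, and that such a solution dominates all others. These are the discrete counterparts of the theorems of Chen (2009) and Topping (2015) on the Ricci flow of surfaces. We also show that the influence of distant circles decays exponentially in the graph distance, with constants independent of the triangulation. The proofs rest on a new estimate for the angles of a three-circle configuration, which makes the flow strictly diagonally dominant in a negative power of the radii. The method also applies to ideal circle patterns.\\\\
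\textbf{Keywords:} combinatorial Ricci flow; circle packing; infinite triangulation; completeness; comparison theorem; uniqueness\\
\textbf{AMS Subject Classification:} 52C26, 53E20, 35R02
\end{abstract}

\section{Introduction}
A circle packing metric on a triangulated surface assigns a radius $r_i$ to each vertex $i$. The radii determine the edge lengths, and hence a cone angle $\Theta_i$ and a curvature $K_i=2\pi-\Theta_i$ at each vertex. The combinatorial Ricci flow (CRF) of Chow and Luo \cite{CL} is the system
\begin{equation}\label{flow}
\frac{du_i}{dt}=-K_i=\Theta_i(u)-2\pi,\qquad u_i=\ln\rho_i,
\end{equation}
where $\rho_i=r_i$ in Euclidean background geometry and $\rho_i=\tanh(r_i/2)$ in hyperbolic background geometry. On a noncompact surface the system is infinite, and its uniqueness is a question of the same kind as for the smooth Ricci flow on a noncompact manifold. For the smooth flow, we refer to Shi \cite{Shi} for existence and to Chen and Zhu \cite{CZ} for uniqueness, both under bounded curvature. On surfaces, completeness alone is enough. Chen \cite{Chen} removed the curvature bound on the solutions, and Topping \cite{To}, following Giesen and Topping \cite{GT}, proved that any initial metric has only one flow which is complete at positive times.

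The study of (\ref{flow}) on infinite triangulations began with Ge, Hua and Zhou \cite{GHZ}. For triangulations of the disk, they proved existence for every initial metric and uniqueness among solutions of bounded curvature, as counterparts of \cite{Shi,CZ}. The revised version of \cite{GHZ} proves uniqueness on triangulations which are parabolic for vertex extremal length, and under conditions on the vertex degrees. It also shows that on some triangulations a single metric of zero curvature starts uncountably many solutions. For ideal circle patterns, Ge, Hua, Yu and Zhou \cite{GHYZ} proved uniqueness under bounded curvature or bounded degree. We refer to \cite{Ji,BX1,BX2} for infinite combinatorial Yamabe and Calabi flows. These uniqueness theorems restrict either the combinatorics or the solutions. To our knowledge, the discrete form of the Chen--Topping theorem has remained open: \emph{does completeness of the metric force uniqueness on every triangulation?}

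In this paper, we answer this question affirmatively, for all intersection angles in $[0,\pi/2]$ and in both background geometries. Specifically:
\begin{itemize}
\item Every complete initial metric starts exactly one solution (Theorem \ref{th:main}). Much less than completeness is needed. If two solutions have the same initial value, then they coincide unless there is an infinite edge path $i_0,i_1,\dots$ along which
\[
\rho_{i_n}(0)\leq C\cdot 1.08^{-n}.
\]
This applies to triangulations on which uniqueness fails for other initial metrics, and to metrics of unbounded curvature (Example \ref{ex}).
\item A solution which is complete at all positive times is the largest solution with its initial value. Hence there is at most one such solution (Theorem \ref{th:inst}).
\item If two solutions agree initially within graph distance $R$ of a vertex $o$, then
\[
\big|\rho_o(t)^{-1/8}-\tilde\rho_o(t)^{-1/8}\big|\leq e^{\pi t/4}\,1.01^{-R}\max_{d(o,j)=R}\rho_j(0)^{-1/8}
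\]
(Theorem \ref{th:loc}). The vertex degrees do not enter this bound.
\item The first two results also hold for ideal circle patterns whose intersection angles stay away from $\pi$, with another constant in place of $1.08$ (Theorem \ref{th:ideal}).
\end{itemize}

The difficulty comes from vertices of large degree, which can expand at a rate proportional to their degree. As in \cite{CL,GHZ}, the difference $u-\tilde u$ of two solutions solves a heat equation on the graph. But neither this difference nor the total weight at a vertex is bounded, and such equations can have nonzero solutions with zero initial value (see \cite{W}). Our method can be summarized in three steps:
\begin{itemize}
\item We pass to the variable $f_i=e^{-(u_i+2\pi t)/8}$. The one-sided bound $K_i<2\pi$ gives $0<f_i(t)\leq f_i(0)$ for every solution.
\item We refine the angle estimate $\partial\theta_i/\partial u_j\leq C\theta_i$ of He \cite{He} and of \cite{GHZ}, by an explicit constant and a decay factor $e^{-(u_j-u_i)/2}$. It follows that the linear equation for $f-\tilde f$ is strictly diagonally dominant, with the universal ratio $1.01$.
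\item A nonzero difference $f-\tilde f$ must therefore grow geometrically along some path. By the first step, the initial radii decay geometrically along this path, which contradicts completeness.
\end{itemize}

The rest of the paper is arranged as follows. Section 2 contains the notation, two structural assumptions and two lemmas. Section 3 proves comparison theorems under these assumptions. Section 4 treats circle packings and Section 5 treats ideal circle patterns. The Appendix proves two standard facts.

\section{Preliminaries}
Let $\Sigma$ be a connected noncompact surface without boundary, and let $(V,E,F)$ be a locally finite simplicial triangulation of $\Sigma$. We write $i\sim j$ for adjacent vertices and $d(i,j)$ for the graph distance. A path is a sequence of vertices with $i_n\sim i_{n+1}$. For $W\subset V$, we let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. We write $x^+=\max\{x,0\}$ and $\partial_j=\partial/\partial u_j$.

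Fix intersection angles $\Phi:E\to[0,\pi/2]$ and set $c_{ij}=\cos\Phi_{ij}$. Radii $r\in(0,\infty)^V$ define edge lengths by
\begin{equation}\label{len}
l_{ij}^2=r_i^2+r_j^2+2c_{ij}r_ir_j\qquad\text{or}\qquad
\cosh l_{ij}=\cosh r_i\cosh r_j+c_{ij}\sinh r_i\sinh r_j,
\end{equation}
in Euclidean or hyperbolic background geometry, respectively. Each face then becomes a nondegenerate Euclidean or hyperbolic triangle (see \cite{Th,CL}), and $\Theta_i$ is the sum of the angles at $i$. The variable $u_i=\ln\rho_i$ takes values in $D=\mathbf R$ or $D=(-\infty,0)$, respectively. We also call $u\in D^V$ a metric.

\begin{definition}
Let $W\subset V$, and let $u:[0,T]\to D^V$ have continuous, piecewise $C^1$ coordinates. We call $u$ a supersolution (resp. subsolution) on $W$ if the left derivatives satisfy
\[
u_i'\geq\Theta_i(u)-2\pi\qquad(\text{resp. }u_i'\leq\Theta_i(u)-2\pi)
\]
on $(0,T]$ for all $i\in W$. We call it a solution on $W$ if it is both. When $W=V$, we omit the words ``on $W$''.
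\end{definition}

\begin{definition}
A metric is complete if the surface obtained by gluing its triangles is a complete metric space. For $\kappa>1$, a metric is $\kappa$-thin if there is an infinite path with $\sup_n\kappa^n\rho_{i_n}<\infty$.
\end{definition}

\begin{lemma}\label{lm:thin}
A complete metric is not $\kappa$-thin for any $\kappa>1$.
\end{lemma}
\begin{proof}
Suppose that $\rho_{i_n}\leq C\kappa^{-n}$ along a path. Then $\sum_nr_{i_n}<\infty$ in both geometries. Since $l_{ij}\leq r_i+r_j$, the points $i_n$ form a Cauchy sequence. Each vertex occurs only finitely often in this sequence, and $V$ is closed and discrete in $\Sigma$. Hence the sequence has no limit.
\end{proof}

The following existence result is due to \cite{GHZ} for the disk. Their argument does not use the topology of $\Sigma$, and we recall it in Appendix \ref{appA}.

\begin{lemma}\label{lm:exist}
Let $u^0\in D^V$, and let $g:[0,\infty)\to D^V$ have continuous, piecewise $C^1$ coordinates with $g(0)=u^0$. Let $W_1\subset W_2\subset\cdots$ be finite sets with union $V$. Then for each $n$ there is a solution $u^{n}$ on $W_n$, defined for all $t\geq0$, with $u^n(0)=u^0$ and $u^n=g$ outside $W_n$. A subsequence converges at each vertex, locally uniformly in time, to a solution with initial value $u^0$.
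\end{lemma}

The comparison theorems use only the graph $(V,E)$ and the following assumptions, which are required for all $u\in D^V$ and $i\in V$.
\begin{itemize}
\item \textbf{(2A1)} $\Theta_i$ is a positive $C^1$ function of $u_i$ and $(u_j)_{j\sim i}$, and
\[
\partial_j\Theta_i\geq0\quad(j\sim i),\qquad \partial_i\Theta_i+\sum_{j\sim i}\partial_j\Theta_i\leq0.
\]
\item \textbf{(2A2)} There are constants $\alpha>0$ and $q>1$, independent of $u$ and $i$, such that
\[
\sum_{j\sim i}\big(q\,e^{\alpha(u_j-u_i)}-1\big)\,\partial_j\Theta_i\leq\alpha\,\Theta_i.
\]
\end{itemize}
Assumption (2A1) is the classical monotonicity of cone angles (see \cite{Th,CL}). Assumption (2A2) is the new ingredient. We verify both in Sections 4 and 5.

\section{Comparison theorems}
Throughout this section, (2A1) and (2A2) hold. For a supersolution $u$ and a subsolution $\tilde u$ on $W$, both defined on $[0,T]$, we set
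\[
f_i(t)=e^{-\alpha(u_i(t)+2\pi t)},\qquad \tilde f_i(t)=e^{-\alpha(\tilde u_i(t)+2\pi t)},\qquad
m_i=\max_{t\in[0,T]}\big(f_i(t)-\tilde f_i(t)\big)^+ .
\]
Note that $m_i=0$ if and only if $\tilde u_i\leq u_i$ on $[0,T]$. We begin with an inequality at a single vertex.

\begin{proposition}\label{pr:step}
For each $i\in W$, we have $m_i\leq f_i(0)$ and
\begin{equation}\label{step}
m_i\leq\max\Big\{\big(f_i(0)-\tilde f_i(0)\big)^+,\ \frac1q\max_{j\sim i}m_j\Big\}.
\end{equation}
\end{proposition}
\begin{proof}
For $i\in W$, the left derivatives satisfy
\begin{equation}\label{feq}
f_i'\leq-\alpha f_i\,\Theta_i(u),\qquad \tilde f_i'\geq-\alpha\tilde f_i\,\Theta_i(\tilde u).
\end{equation}
Thus $f_i$ is nonincreasing. Since $\tilde f_i>0$, we obtain $m_i\leq f_i(0)$.

To prove (\ref{step}), we may assume that $m_i>(f_i(0)-\tilde f_i(0))^+$. Then $f_i-\tilde f_i$ attains the value $m_i$ at a time $s>0$, and its left derivative at $s$ is nonnegative. Set $\delta=f(s)-\tilde f(s)$ and, for $\lambda\in[0,1]$,
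\[
f^\lambda=\tilde f(s)+\lambda\delta,\qquad u^\lambda=-\alpha^{-1}\ln f^\lambda-2\pi s .
\]
Each $u^\lambda_j$ lies between $\tilde u_j(s)$ and $u_j(s)$, so $u^\lambda\in D^V$. We have $du_j^\lambda/d\lambda=-\delta_j/(\alpha f_j^\lambda)$ and $f_i^\lambda/f_j^\lambda=e^{\alpha(u_j^\lambda-u_i^\lambda)}$. Integrating the derivative of $\lambda\mapsto\alpha f_i^\lambda\Theta_i(u^\lambda)$, we get
\begin{equation}\label{lin}
\alpha f_i(s)\Theta_i(u(s))-\alpha\tilde f_i(s)\Theta_i(\tilde u(s))=b\,\delta_i-\sum_{j\sim i}a_j\delta_j,
\end{equation}
where
\[
b=\int_0^1(\alpha\Theta_i-\partial_i\Theta_i)(u^\lambda)\,d\lambda,\qquad
a_j=\int_0^1e^{\alpha(u^\lambda_j-u^\lambda_i)}\,\partial_j\Theta_i(u^\lambda)\,d\lambda .
\]
By (2A1), $a_j\geq0$ and $b>0$. By (2A1) and then (2A2),
\[
\alpha\Theta_i-\partial_i\Theta_i\ \geq\ \alpha\Theta_i+\sum_{j\sim i}\partial_j\Theta_i\ \geq\ q\sum_{j\sim i}e^{\alpha(u_j-u_i)}\partial_j\Theta_i
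\]
at every point of $D^V$. Hence $q\sum_ja_j\leq b$. Now (\ref{feq}) and (\ref{lin}) give
\[
0\leq(f_i-\tilde f_i)'(s)\leq-b\,m_i+\sum_{j\sim i}a_jm_j\leq b\Big(-m_i+\frac1q\max_{j\sim i}m_j\Big),
\]
which proves (\ref{step}).
\end{proof}

Iterating (\ref{step}), we obtain comparison on finite sets and on the whole graph.

\begin{proposition}\label{pr:comp}
Let $o\in W$ and $S=\sup_{j\in W}q^{-d(o,j)}\big(f_j(0)-\tilde f_j(0)\big)^+$. Then the following hold:

(i) If $W$ is finite, then $m_o\leq\max\big\{S,\ \max_{j\in\partial W}q^{-d(o,j)}m_j\big\}$;

(ii) If $W=V$ and $u(0)$ is not $q^{1/\alpha}$-thin, then $m_o\leq S$.
\end{proposition}
\begin{proof}
We may assume that $m_o>S$. Starting from $i_0=o$, we construct a path such that
\begin{equation}\label{growth}
m_{i_n}\geq q^nm_o .
\end{equation}
Suppose that $i_n\in W$ satisfies (\ref{growth}). Since $d(o,i_n)\leq n$, we have
\[
m_{i_n}>q^nS\geq\big(f_{i_n}(0)-\tilde f_{i_n}(0)\big)^+ .
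\]
By (\ref{step}), there is $i_{n+1}\sim i_n$ with $m_{i_{n+1}}\geq q\,m_{i_n}$. Thus the construction continues as long as the path stays in $W$.

Proof of (i): Since $m$ is bounded on $W$ and $m_o>0$, the path reaches a vertex $i_n\in\partial W$. Then $m_o\leq q^{-n}m_{i_n}\leq q^{-d(o,i_n)}m_{i_n}$.

Proof of (ii): The path is infinite. By Proposition \ref{pr:step} and (\ref{growth}),
\[
\rho_{i_n}(0)^{-\alpha}=f_{i_n}(0)\geq m_{i_n}\geq q^nm_o .
\]
Hence $u(0)$ is $q^{1/\alpha}$-thin, a contradiction.
\end{proof}

\begin{proposition}\label{pr:sup}
Let $u$ be a supersolution and $\tilde u$ a subsolution on $[0,T]$. Then the following hold:

(i) If $u(0)$ is not $q^{1/\alpha}$-thin, then for all $t\in[0,T]$,
\[
\sup_{i\in V}\big(\tilde u_i(t)-u_i(t)\big)^+\leq\sup_{i\in V}\big(\tilde u_i(0)-u_i(0)\big)^+ ;
\]

(ii) If $u(\tau)$ is not $q^{1/\alpha}$-thin for any $\tau\in(0,T]$, and $\tilde u(0)\leq u(0)$, then $\tilde u\leq u$ on $[0,T]$.
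\end{proposition}
\begin{proof}
Proof of (i): Let $A$ denote the right-hand side, which we may assume to be finite. The function $\tilde u-A$ takes values in $D^V$, and $\Theta_i(\tilde u-A)\geq\Theta_i(\tilde u)$ by (2A1). So $\tilde u-A$ is a subsolution, and its initial value is at most $u(0)$. Proposition \ref{pr:comp}(ii), with $S=0$ at every vertex $o$, gives $\tilde u-A\leq u$.

Proof of (ii): We shift time, as is done for the smooth flow in \cite{GT,To}. Let $\tau\in(0,T)$. Since $u_i'\geq-2\pi$, we have $\tilde u(0)\leq u(0)\leq u(\tau)+2\pi\tau$. Applying (i) to $u(\tau+\cdot)$ and $\tilde u$, we get
\[
\tilde u(t)\leq u(t+\tau)+2\pi\tau,\qquad t\in[0,T-\tau].
\]
Letting $\tau\to0$ proves the claim for $t<T$. It follows for $t=T$ by continuity.
\end{proof}

\section{The existence and uniqueness for circle packings}
\subsection{An estimate for the angles}
Fix a face $\{i,j,k\}$. Let $\theta(a,b)$ be the angle at $i$ in the Euclidean triangle with radii $(r_i,r_j,r_k)=(1,a,b)$. The numerical constant in the next lemma matters, because it is what makes $q>1$ possible in (2A2).

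\begin{lemma}\label{lm:angle}
For all $a,b>0$, there are $\beta_j,\beta_k\geq0$ with $\beta_j+\beta_k=\theta(a,b)$ such that
\[
0\leq a\frac{\partial\theta}{\partial a}\leq1.1\,\beta_j\min\{1,a^{-1/2}\},\qquad
0\leq b\frac{\partial\theta}{\partial b}\leq1.1\,\beta_k\min\{1,b^{-1/2}\}.
\]
\end{lemma}
\begin{proof}
Let $P_i,P_j,P_k$ be the vertices of the triangle. Let $O$ be the radical centre of the three circles, so that $p=|O-P_m|^2-r_m^2$ does not depend on $m\in\{i,j,k\}$. By Lemma \ref{lm:B}, $O$ lies in the closed triangle and $O\neq P_i$. The ray from $P_i$ through $O$ divides $\theta$ into an angle $\beta_j$ next to $P_iP_j$ and an angle $\beta_k$ next to $P_iP_k$. The same lemma gives
\begin{equation}\label{der}
a\frac{\partial\theta}{\partial a}=\frac{|O-P_i|\sin\beta_j}{l_{ij}} .
\end{equation}

We claim that $p\leq r_ir_j$. We may assume that $p>0$. Write $O=\sum_n\lambda_nP_n$ with $\lambda_n\geq0$ and $\sum_n\lambda_n=1$. By (\ref{len}), for $m\neq n$ we have $(P_m-O)\cdot(P_n-O)=p-c_{mn}r_mr_n$. Taking the scalar product of $\sum_n\lambda_n(P_n-O)=0$ with $P_m-O$, we get
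\[
\frac p{r_m}=\sum_{n\neq m}c_{mn}\lambda_nr_n-\lambda_mr_m\leq\sum_{n\neq m}\lambda_nr_n-\lambda_mr_m .
\]
Adding the inequalities for $m=i$ and $m=k$ gives $p/r_i\leq2\lambda_jr_j$. Adding those for $m=j$ and $m=k$ gives $p/r_j\leq2\lambda_ir_i$. Hence $p\leq(\lambda_i+\lambda_j)r_ir_j\leq r_ir_j$, as claimed.

Thus $|O-P_i|^2=1+p\leq1+a$, while $l_{ij}^2\geq1+a^2$. By (\ref{der}),
\[
0\leq a\frac{\partial\theta}{\partial a}\leq\beta_j\sqrt{\frac{1+a}{1+a^2}} .
\]
The polynomial $1.21a^2-a+0.21$ has negative discriminant, so $(1+a)/(1+a^2)\leq1.21$. Replacing $a$ by $1/a$, we also get $(1+a)/(1+a^2)\leq1.21/a$. This proves the estimate for $a$. The estimate for $b$ follows by exchanging $j$ and $k$.
\end{proof}

\begin{proposition}\label{pr:verify}
In both background geometries, (2A1) and (2A2) hold with $\alpha=1/8$ and $q=1.01$.
\end{proposition}
\begin{proof}
Let $\theta_i$ be the angle at $i$ in the face $\{i,j,k\}$. We first show that $\theta_i$ does not increase when a positive constant is added to $u_i,u_j,u_k$, and that there are $\beta_j,\beta_k\geq0$ with $\beta_j+\beta_k=\theta_i$ and
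\begin{equation}\label{key}
0\leq\partial_m\theta_i\leq1.1\,\beta_m\,e^{-(u_m-u_i)/2},\qquad m=j,k.
\end{equation}

\textbf{Step 1.} In the Euclidean case, $\theta_i=\theta(e^{u_j-u_i},e^{u_k-u_i})$. Both statements follow from Lemma \ref{lm:angle}.

\textbf{Step 2.} In the hyperbolic case, place the vertex $i$ at the origin of the Poincar\'e disk. The circle at $i$ has Euclidean radius $\rho_i$. The circle at $j$ meets the diameter through its hyperbolic centre at the points $\tanh\frac{l_{ij}\pm r_j}2$. So its Euclidean centre lies on the same ray from the origin as its hyperbolic centre, and its Euclidean radius is $\sinh r_j/(\cosh l_{ij}+\cosh r_j)$. The same holds for $k$. The model is conformal, so the three Euclidean circles meet at the prescribed angles $\Phi$. Therefore $\theta_i=\theta(a_j,a_k)$, where $a_m$ is the Euclidean radius at $m$ divided by $\rho_i$. By (\ref{len}),
\[
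a_m=\frac{\rho_m}{\rho_i}\cdot\frac{1-\rho_i^2}{N_m},\qquad N_m=1+\rho_m^2+2c_{im}\rho_i\rho_m,\qquad m=j,k.
\]
When all three $\rho$'s are multiplied by a constant greater than $1$, both $a_j$ and $a_k$ decrease. Hence $\theta_i$ does not increase. Moreover, $a_k$ does not depend on $u_j$, and
\[
\sigma:=\partial_j\ln a_j=\frac{1-\rho_j^2}{N_j}\in(0,1).
\]
By Lemma \ref{lm:angle}, $0\leq\partial_j\theta_i\leq1.1\,\beta_j\,\sigma\min\{1,a_j^{-1/2}\}$. If $\rho_j\leq\rho_i$, this gives (\ref{key}) for $m=j$ at once. If $\rho_j>\rho_i$, then $\sigma\leq a_j\rho_i/\rho_j$, and so
\[
\sigma a_j^{-1/2}\leq(\sigma/a_j)^{1/2}\leq(\rho_i/\rho_j)^{1/2}.
\]
This again gives (\ref{key}) for $m=j$. The case $m=k$ is the same.

\textbf{Step 3.} Summing over the faces at $i$, we obtain (2A1). For $x\in\mathbf R$, set $s=qe^{x/8}$. The function $(s-1)s^{-4}$ has its maximum $27/256$ at $s=4/3$. Hence
\[
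1.1\,e^{-x/2}\big(qe^{x/8}-1\big)=1.1\,q^4\,\frac{s-1}{s^4}\leq1.1\cdot1.01^4\cdot\frac{27}{256}<0.121<\frac18 .
\]
Together with (\ref{key}), this yields
\[
\sum_{m=j,k}\big(qe^{(u_m-u_i)/8}-1\big)\partial_m\theta_i\leq\frac{\beta_j+\beta_k}8=\frac{\theta_i}8 .
\]
Summing over the faces at $i$, we obtain (2A2).
\end{proof}

\subsection{Well-posedness}
The following three theorems hold for every locally finite triangulation, every $\Phi:E\to[0,\pi/2]$, and both background geometries.

\begin{theorem}\label{th:main}
Let $u^0$ be a complete metric or, more generally, a metric which is not $1.08$-thin. Then (\ref{flow}) has a solution $u$ on $[0,\infty)$ with $u(0)=u^0$, and every solution on an interval $[0,T]$ with this initial value coincides with $u$. Moreover, for every solution $\tilde u$ on $[0,T]$ and every $t\in[0,T]$,
\[
\sup_{i\in V}|u_i(t)-\tilde u_i(t)|\leq\sup_{i\in V}|u_i(0)-\tilde u_i(0)| .
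\]
\end{theorem}
\begin{proof}
Existence follows from Lemma \ref{lm:exist} with $g\equiv u^0$. By Lemma \ref{lm:thin}, a complete metric is not $1.08$-thin. Since $q^{1/\alpha}=1.01^8>1.08$, the metric $u^0$ is not $q^{1/\alpha}$-thin. To prove the inequality, we may assume that its right-hand side is finite. Then the ratios $\tilde\rho_i(0)/\rho_i(0)$ are bounded below by a positive constant, so $\tilde u(0)$ is not $q^{1/\alpha}$-thin either. By Proposition \ref{pr:verify}, we can apply Proposition \ref{pr:sup}(i) to the two solutions in both orders. This proves the inequality, and hence uniqueness.
\end{proof}

A solution on $[0,T]$ is called \emph{instantaneously complete} if $u(t)$ is complete for all $t\in(0,T]$.

\begin{theorem}\label{th:inst}
Let $u$ be an instantaneously complete solution on $[0,T]$, and let $\tilde u$ be any solution on $[0,T]$ with $\tilde u(0)\leq u(0)$. Then $\tilde u\leq u$. In particular, every metric is the initial value of at most one instantaneously complete solution on $[0,T]$.
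\end{theorem}
\begin{proof}
This follows from Lemma \ref{lm:thin}, Proposition \ref{pr:verify} and Proposition \ref{pr:sup}(ii).
\end{proof}

The next estimate requires no completeness.

\begin{theorem}\label{th:loc}
Let $o\in V$, let $R\geq1$ be an integer, and let $W=\{j:d(o,j)<R\}$. Let $u$ and $\tilde u$ be solutions on $W$, defined on $[0,T]$, with $u(0)=\tilde u(0)$ on $W\cup\partial W$. Assume that
\begin{equation}\label{bd}
\min\{u_j(t),\tilde u_j(t)\}\geq u_j(0)-2\pi t,\qquad j\in\partial W,\ t\in[0,T].
\end{equation}
Then for all $t\in[0,T]$,
\[
\big|\rho_o(t)^{-1/8}-\tilde\rho_o(t)^{-1/8}\big|\leq e^{\pi t/4}\,1.01^{-R}\max_{d(o,j)=R}\rho_j(0)^{-1/8}.
\]
\end{theorem}
\begin{proof}
We use Proposition \ref{pr:comp}(i) with $\alpha=1/8$, $q=1.01$ and $S=0$. For $j\in\partial W$, we have $d(o,j)=R$, and (\ref{bd}) gives $m_j\leq\max_tf_j(t)\leq\rho_j(0)^{-1/8}$. Hence
\[
e^{-\pi t/4}\big(\rho_o(t)^{-1/8}-\tilde\rho_o(t)^{-1/8}\big)\leq m_o\leq1.01^{-R}\max_{j\in\partial W}\rho_j(0)^{-1/8}.
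\]
Exchanging $u$ and $\tilde u$ completes the proof.
\end{proof}

\begin{remark}
(i) Condition (\ref{bd}) holds for solutions on $V$, and also when the radii on $\partial W$ are kept fixed. So Theorem \ref{th:loc} bounds the error made by computing the flow on a finite ball. For initial radii bounded below, this error is exponentially small in $R$, uniformly over all triangulations.

(ii) By Theorem \ref{th:main}, a complete metric of zero curvature starts only the constant solution. The zero-curvature metrics with several solutions found in \cite{GHZ} are therefore incomplete. Theorem \ref{th:main} also shows that the flow preserves every automorphism of the weighted triangulation which preserves a complete initial metric.
\end{remark}

Non-uniqueness for (\ref{flow}) is due to \cite{GHZ}. We include a short example to show how much decay of the radii suffices for it, and to show that Theorem \ref{th:inst} applies to some incomplete initial metrics.

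\begin{example}\label{ex}
We work in Euclidean background geometry with $\Phi\equiv0$. Set $d_n=(n+2)^2$. Let $C_0=\{o\}$, and join $o$ to all vertices of a cycle $C_1$ of length $d_0$. For $n\geq1$, surround $C_n$ by a cycle $C_{n+1}$ of length $d_n|C_n|$. Join each vertex of $C_n$ to $d_n+1$ consecutive vertices of $C_{n+1}$, so that consecutive vertices of $C_n$ have exactly one common neighbour in $C_{n+1}$. This triangulates the plane.

A vertex $i\in C_n$ lies in $d_n$ faces whose other two vertices are in $C_{n+1}$, and in at most five further faces. If $u$ has a constant value $u_n$ on each $C_n$, then
\begin{equation}\label{layer}
d_n\,\omega(u_{n+1}-u_n)\leq\Theta_i(u)\leq d_n\,\omega(u_{n+1}-u_n)+5\pi,\qquad\omega(x)=2\arcsin\frac{e^x}{1+e^x}.
\end{equation}
Here $\omega(x)\leq\pi e^x$ for all $x$, and $\omega(x)>1$ for $x\geq0$. Take the initial radii $((n+1)!)^{-2}$ on $C_n$, so that $u^0_{n+1}-u^0_n=-\ln d_n$.

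By (\ref{layer}), $\Theta_i(u^0)\leq6\pi$. Hence $\overline u=u^0+4\pi t$ is a supersolution. Next, set
\[
\tau_n=\sum_{k\geq n}\frac{\ln d_k}{d_{k+1}},\qquad \underline u_n(t)=u^0_n+d_n(t-\tau_n)^+-2\pi t .
\]
For $t\geq\tau_n$, we have $\underline u_{n+1}-\underline u_n\geq-\ln d_n+d_{n+1}(\tau_n-\tau_{n+1})=0$, and so $\Theta_i(\underline u)\geq d_n$ on $C_n$. Hence $\underline u$ is a subsolution, and $\underline u(0)=u^0$. Apply Lemma \ref{lm:exist} with $g=\overline u$ and with $g=\underline u$, and compare on the finite sets $W_n$ by Proposition \ref{pr:comp}(i). We obtain two solutions $v\leq\overline u$ and $w\geq\underline u$ with initial value $u^0$.

The metrics $v(t)$ are all incomplete, by Lemma \ref{lm:thin}. On the other hand, $\underline u_n(t)\to+\infty$ as $n\to\infty$ for each $t>0$. So the radii of $w(t)$ have a positive lower bound $r_*$. By Heron's formula, the altitude from $i$ in a face $\{i,j,k\}$ is
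\[
\frac{2\sqrt{r_ir_jr_k(r_i+r_j+r_k)}}{r_j+r_k}\geq\sqrt2\,r_* .
\]
The function which equals $n$ on $C_n$ and is affine on each face is therefore Lipschitz. It is also proper, so $w(t)$ is complete. Thus $v\neq w$, and $w$ is the solution singled out by Theorem \ref{th:inst}.

No criterion involving only the combinatorics can give uniqueness on this triangulation. Yet Theorem \ref{th:main} gives it for the complete metric $r\equiv1$, whose curvature is unbounded.
\end{example}

\begin{remark}
We have not optimized the constant $1.08$. Theorem \ref{th:main} and Example \ref{ex} place the borderline for uniqueness between exponential and factorial decay of the initial radii. We do not determine it exactly.
\end{remark}

\section{The existence and uniqueness for ideal circle patterns}
We now follow the setting of \cite{GHYZ}. Let $(V,E,F)$ be a locally finite cellular decomposition of $\Sigma$ whose $1$-skeleton is a simple graph. Let $\Phi:E\to(0,\pi)$ satisfy $\sum_e(\pi-\Phi_e)=2\pi$, summed over the edges of any face. For an edge $ij$, consider the triangle with sides $r_i$ and $r_j$ enclosing the angle $\pi-\Phi_{ij}$. Its third side is the length $l_{ij}$ in (\ref{len}), and its angle at $i$ is denoted by $\theta_{ij}$. Gluing two copies of this triangle for each edge gives a cone metric on $\Sigma$ with
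\[
\Theta_i=2\sum_{j\sim i}\theta_{ij}.
\]
Completeness refers to this cone metric, and Lemma \ref{lm:thin} holds with the same proof.

We use two known facts. First, (\ref{flow}) has a solution on $[0,\infty)$ for every initial value, in both geometries \cite{GHYZ}. Second, by \cite[Lemma 2.2]{GHZ21},
\begin{equation}\label{ider}
\partial_j\theta_{ij}=\frac{\sin\theta_{ij}}{L},\qquad\partial_i\theta_{ij}=-M\,\partial_j\theta_{ij}.
\end{equation}
Here $(L,M)=(l_{ij}/r_i,\,1)$ in the Euclidean case, and $(L,M)=(\sinh l_{ij}/\sinh r_i,\,\cosh l_{ij})$ in the hyperbolic case.

\begin{theorem}\label{th:ideal}
Assume that $\Phi\leq\pi-\delta$ for some $\delta\in(0,\pi/2]$, and set $q=1+\frac1{10}\sin^2\delta$. In both background geometries, the conclusions of Theorem \ref{th:main} hold for every initial metric which is complete or, more generally, not $q^2$-thin. Theorem \ref{th:inst} holds as well.
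\end{theorem}
\begin{proof}
Assumption (2A1) follows from (\ref{ider}). It suffices to verify (2A2) with $\alpha=1/2$, since Proposition \ref{pr:sup} then applies as in Section 4. Set $a=\rho_j/\rho_i$. By (\ref{ider}), $\partial_j\theta_{ij}\leq\theta_{ij}/L$. So it is enough to prove that
\begin{equation}\label{iL}
2(q\sqrt a-1)\leq L .
\end{equation}

\textbf{Case (i):} $a\leq1$. If $\Phi_{ij}\leq\pi/2$, then $l_{ij}\geq r_i$ and $L\geq1$. Otherwise, the law of sines gives $L\geq\sin\Phi_{ij}\geq\sin\delta$. In either case, $L\geq2(q-1)$, which gives (\ref{iL}).

\textbf{Case (ii):} $a>1$. In the Euclidean case, $L^2=1+a^2+2c_{ij}a$. In the hyperbolic case, place the third vertex of the triangle at the origin of the Poincar\'e disk. The other two vertices are then points $z_i,z_j$ of moduli $\rho_i,\rho_j$, and
\[
\sinh l_{ij}=\frac{2|z_i-z_j|\,|1-\bar z_iz_j|}{(1-\rho_i^2)(1-\rho_j^2)},\qquad\sinh r_i=\frac{2\rho_i}{1-\rho_i^2}.
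\]
Since $|1-\bar z_iz_j|\geq1-\rho_j^2$, we get $L^2\geq|z_i-z_j|^2/\rho_i^2=1+a^2+2c_{ij}a$.

Now set $y=\sqrt a-1/\sqrt a$ and $\varepsilon=\sin\delta$. Since $2(1+c_{ij})\geq2(1-\cos\delta)\geq\varepsilon^2$, in both geometries we have $L\geq\sqrt a\,\sqrt{y^2+\varepsilon^2}$. The function $\sqrt{y^2+\varepsilon^2}-\min\{y,2\}$ on $y\geq0$ is smallest at $y=2$, where it is at least $\varepsilon^2/5=2(q-1)$. Also, $2(1-1/\sqrt a)\leq\min\{y,2\}$. Therefore
\[
\frac L{\sqrt a}\geq2(q-1)+2\Big(1-\frac1{\sqrt a}\Big)=\frac{2(q\sqrt a-1)}{\sqrt a},
\]
which is (\ref{iL}).
\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{lm:exist}}\label{appA}
The equations on $W_n$ form a finite system of ordinary differential equations. Since $0<\Theta_i<\pi\deg(i)$, each coordinate $u_i^n$ with $i\in W_n$ is Lipschitz, with a constant independent of $n$. In the hyperbolic case, an angle at $i$ tends to $0$ as $r_i\to\infty$, uniformly in the other radii \cite[Lemma 3.5]{CL}. So there is $u_i^*<0$ such that $\Theta_i<2\pi$ whenever $u_i\geq u_i^*$. It follows that $u_i^n\leq\max\{u_i^0,u_i^*\}<0$.

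In both geometries, on a bounded time interval $u_i^n$ thus stays in a compact subset of $D$ which does not depend on $n$. Hence $u^n$ exists for all time. The Arzel\`a--Ascoli theorem and a diagonal argument give a convergent subsequence. Each $\Theta_i$ depends on finitely many coordinates, so we can pass to the limit in the integrated form of (\ref{flow}). \qed

\section{The radical centre of three circles}\label{appB}
The following facts are classical (see \cite{Th,He,Gl}). We give the computation in the notation of Lemma \ref{lm:angle}.

\begin{lemma}\label{lm:B}
The point $O$ lies in the closed triangle $P_iP_jP_k$, and $O\neq P_i$. If $h$ is the distance from $O$ to the line $P_iP_j$, then $a\,\partial\theta/\partial a=h/l_{ij}$.
\end{lemma}
\begin{proof}
Take $P_i=0$, and write $P=P_j$ and $Q=P_k$. By (\ref{len}) and the definition of $O$,
\begin{gather*}
|P|^2=1+a^2+2ac_{ij},\qquad P\cdot Q=1+ac_{ij}+bc_{ik}-abc_{jk},\\
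O\cdot P=1+ac_{ij},\qquad O\cdot Q=1+bc_{ik}.
\end{gather*}
In particular, $O\neq0$. Let $Q'=Q-(P\cdot Q)P/|P|^2$, so that $|Q'|=|Q|\sin\theta$. Then
\[
|P|^2\,O\cdot Q'=a^2(1-c_{ij}^2)+ab\,c_{ik}(a+c_{ij})+ab\,c_{jk}(1+ac_{ij})\geq0 .
\]
So $O$ lies in the closed half-plane bounded by the line $P_iP_j$ and containing $P_k$, and $h=O\cdot Q'/|Q'|$. The same argument applies to the other two sides, so $O$ lies in the closed triangle.

The formulas above also give
\[
a\frac{\partial(P\cdot Q)}{\partial a}=P\cdot Q-O\cdot Q,\qquad\frac a2\frac{\partial|P|^2}{\partial a}=|P|^2-O\cdot P .
\]
Differentiating $\cos\theta=P\cdot Q/(|P||Q|)$, we obtain
\[
\sin\theta\cdot a\frac{\partial\theta}{\partial a}=\frac{O\cdot Q'}{|P||Q|}=\frac{h\sin\theta}{l_{ij}} .\qedhere
\]
\end{proof}

\end{document}
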